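\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sect}[1]{\subsubsection*{\em\mdseries #1}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\ii}{{\rm i}}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{On an elliptic discrete integrable equation of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}\noindent
We construct a scalar 2D discrete equation of order $1$ in one variable and
order $3$ in the other, which is affine in each of its eight arguments and has
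parameters on an elliptic curve. We prove that it is multidimensionally
consistent and that it defines the B\"acklund transformation for an elliptic
evolutionary lattice of third order. This answers the question of Adler and
Postnikov on the existence of higher order analogs of the equation $Q_4$.
\end{abstract}

\section{Introduction}\label{s:intro}

The subject of this paper is the class of $m$-quad-equations
\begin{equation}\label{Qm}
 Q(v(i+1,n+m),\dots,v(i+1,n),v(i,n+m),\dots,v(i,n))=0.
\end{equation}
At $m=1$ their integrability is understood as 3D-consistency
\cite{BS,NW,ABS03}. Adler and Postnikov \cite{AP14} extended this notion to all
$m$ and established it for two series of equations. In both series the
parameter lies on a rational curve, and the equation is a potential form of a
pair of Miura type substitutions. The principal equation at $m=1$, Adler's
elliptic equation $Q_4$ \cite{A98}, does not arise in this way. It was suggested
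in \cite{AP14} that $Q_4$ has analogs at $m>1$, and the problem of finding them
was left open.

We find such an analog at $m=3$. Let us write the polynomial $Q_4$ in the Jacobi
form \cite{H},
\begin{equation}\label{P}
\begin{aligned}[b]
 P_{a,b}(x,y;X,Y)={}&xy+XY+\frac{\sn a}{\sn b}(xX+yY)
   -\frac{\sn(a+b)}{\sn b}(xY+yX)\\
  &-\sn a\sn(a+b)\,(1+k^2xyXY),
\end{aligned}
\end{equation}
and put $v_s=v(i,n+s)$, $w_s=v(i+1,n+s)$. The new equation is
\begin{equation}\label{main}
\begin{aligned}[b]
 &\sn(\beta+\alpha)\,P_{-\alpha,\beta}(v_1,w_1;v_2,w_0)\,
    P_{-\alpha,\beta}(v_3,w_3;v_0,w_2)\\
 &\quad+\sn(\beta-\alpha)\,P_{\alpha,\beta}(v_1,w_1;v_0,w_2)\,
    P_{\alpha,\beta}(v_3,w_3;v_2,w_0)=0.
\end{aligned}
\end{equation}
It has the same parameters as $Q_4$: the modulus $k$ and two points of the
elliptic curve. We prove that it is multidimensionally consistent, with an
explicit superposition formula (Theorem \ref{th:cons}). It is irreducible,
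depends on all eight variables, and its modulus cannot be removed by M\"obius
changes (Statement \ref{st:irr}). It is the B\"acklund transformation for a
lattice of third order which has no continuous point symmetries (Theorem
\ref{th:lat} and Statement \ref{st:point}).

\sect{Examples}

The equations of \cite{AP14} are B\"acklund transformations for the
Bogoyavlensky lattices and for the discretizations of the Sawada--Kotera
equation from \cite{AP11}. Later, Svinin \cite{S} considered higher order
generalizations of the lattice potential KdV equation, and Xenitidis \cite{X}
constructed hierarchies of consistent systems whose symmetries are related to the
same two families of lattices.

In the elliptic case, $Q_4$ is the B\"acklund transformation for the first order
lattice of Yamilov \cite{Y,AS}. Adler \cite{A18} found an elliptic lattice of
second order. It is derived from $Q_4$ and its $2\times2$ matrices, and the
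underlying discrete equation is a seven-point equation on the triangular lattice,
which is not of the form (\ref{Qm}). Elliptic Lax pairs of higher rank
\cite{DNY} lead to multi-component systems. To our knowledge, (\ref{main}) is the
first consistent multi-affine equation (\ref{Qm}) with elliptic parameters and
$m>1$, apart from $Q_4$ written on a stretched lattice.

\sect{Notations and assumptions}

As in \cite{AP14}, subscripts denote shifts in $n$, with $v=v_0$, and
superscripts $i,j,l$ denote unit shifts in the other directions. All quantities
are complex, and $k^2\ne0,1$. The function $\sn$ has periods $4K$ and $2\ii K'$,
and $\Theta$ is Jacobi's theta function, whose zeros are the poles of $\sn$
\cite{WW}. A number $c$ is called {\em regular} if $\sn c\ne0,\infty$, that is,
if $c\notin2K\mathbb Z+\ii K'\mathbb Z$. The numbers
$\alpha,\beta,\beta\pm\alpha$ are assumed regular unless stated otherwise. We put
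\begin{gather*}
 A=\sn\alpha,\quad A'=\cn\alpha\dn\alpha,\quad B=\sn\beta,\quad d=\frac AB,\quad
 r_\pm=\frac{\sn(\beta\pm\alpha)}{B},\\
 \Delta=1-k^2A^2B^2,\quad \Delta_0=1-k^2A^4.
\end{gather*}
Then $\Delta\ne0$, and $A'$, $\Delta_0$ do not vanish together. We will use two
polynomials which do not depend on $\beta$:
\begin{gather*}
 h(x,X)=h_\alpha(x,X)=x^2+X^2-2A'xX-A^2(1+k^2x^2X^2),\\
\begin{aligned}
 G(v_0,v_1,v_2,v_3)={}&\Delta_0(v_0+v_2)(v_1+v_3)\\
  &-2A'\bigl(v_0v_2+v_1v_3+A^2+k^2A^2v_0v_1v_2v_3\bigr).
\end{aligned}
\end{gather*}
The first one is Euler's biquadratic, so that $h(\sn z,\sn(z+\alpha))=0$. We
abbreviate $G_n=G(v_{n-1},v_n,v_{n+1},v_{n+2})$.

\sect{The general scheme}

We linearize (\ref{main}) by a three-term problem for two-component vectors,
whose coefficients are the Lax matrices of $Q_4$ and one auxiliary function $g$.
Two matrix identities show that the ratios of the components satisfy
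(\ref{main}) if $g$ obeys the constraint $g_ng_{n+1}=-G_n$.

Next, we represent the vectors by theta functions of order two in an additional
variable $z$. The superposition formula then becomes Miwa's discrete BKP equation
\cite{M}, and consistency follows from the discrete Moutard transformation and
its Pfaffian formula \cite{NS}. The idea of studying a bilinear equation at the
zeros of an elliptic tau function is borrowed from \cite{KWZ} and, in the BKP
case, from \cite{RZ,Z}. The new point is the constraint on $g$: it reduces the
problem to one scalar field, and it is preserved by the Moutard transformation.

\section{Multidimensional consistency}\label{s:cons}

We recall the definition from \cite{AP14}. Let $V=(v_{m-1},\dots,v)$, and let
equation (\ref{Qm}) in the direction $i$ be solved for its last corner variable.

\begin{definition}\label{def}
Consider the system
\[
 v^i_m=q^{(i)}(V^i,v_m,V),\qquad V^{ij}=R^{(ij)}(V^i,V^j,V),\quad i\ne j,
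\]
where $R^{(ij)}$ has the components $R^{(ij)}_{[m-1]},\dots,R^{(ij)}_{[0]}$. It
is {\em multidimensionally consistent} if the following equalities become
identities after substitution of these expressions for $v^i_m$ and $V^{ij}$:

(i) for $i\ne j$ and $0\le s\le m-2$,
\begin{gather*}
 R^{(ij)}_{[s]}(V^i_1,V^j_1,V_1)=R^{(ij)}_{[s+1]}(V^i,V^j,V),\\
 R^{(ij)}_{[m-1]}(V^i_1,V^j_1,V_1)=q^{(i)}(V^{ij},v^j_m,V^j)
  =q^{(j)}(V^{ij},v^i_m,V^i);
\end{gather*}

(ii) for distinct $i,j,l$,
\[
 R^{(jl)}(V^{ij},V^{il},V^i)=R^{(il)}(V^{ij},V^{jl},V^j)
  =R^{(ij)}(V^{il},V^{jl},V^l).
\]
\end{definition}

In our case all these functions are rational, so it suffices to verify the
identities for generic data.

\section{The elliptic 3-quad-equation}\label{s:Q}

Put $P^\pm=P_{\pm\alpha,\beta}$ and
\begin{gather*}
 p^+_n=P^+(v_n,w_n;v_{n-1},w_{n+1}),\quad p^-_n=P^-(v_n,w_n;v_{n+1},w_{n-1}),\\
 W_n=p^-_n\partial_{w_n}p^+_n-p^+_n\partial_{w_n}p^-_n.
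\end{gather*}
After division by $B$, the left hand side of (\ref{main}) becomes
\begin{equation}\label{Q}
 Q(v,w;\beta)=r_+p^-_1P^-(v_3,w_3;v_0,w_2)+r_-p^+_1P^+(v_3,w_3;v_2,w_0).
\end{equation}

\begin{theorem}\label{th:cons}
Let the numbers $\alpha$, $\beta^{(i)}$, $\beta^{(i)}\pm\alpha$ and, for $i\ne
j$, the numbers $\beta^{(i)}\pm\beta^{(j)}$ and
$\gamma=\alpha+\beta^{(i)}+\beta^{(j)}$ be regular. Denote by $\Delta^{(i)}$ and
$(\rho^{(i)}_0,\rho^{(i)}_1,\rho^{(i)}_2)$ the values of $\Delta$ and $(\Delta
p^+_1,\Delta W_1,p^-_1)$ at $w=v^i$, $\beta=\beta^{(i)}$. Then the two identities
in $x,y$
\begin{equation}\label{R}
\begin{aligned}[b]
 &\mu_n(x-v_n)(y-v^{ij}_{n+1})+\mu'_nP_{-\alpha,\gamma}(x,y;v_{n+1},v^{ij}_n)\\
 &\quad=\Delta^{(i)}\rho^{(i)}_{n+1}\rho^{(j)}_n
     P_{-\beta^{(j)},\gamma}(x,y;v^j_n,v^i_{n+1})\\
 &\qquad-\Delta^{(j)}\rho^{(i)}_n\rho^{(j)}_{n+1}
     P_{-\beta^{(i)},\gamma}(x,y;v^i_n,v^j_{n+1}),\qquad n=0,1,
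\end{aligned}
\end{equation}
with unknown factors $\mu_n,\mu'_n$, define a rational mapping
$V^{ij}=R^{(ij)}(V^i,V^j,V)$. The system formed by these mappings and by the
3-quad-equations $Q(v,v^i;\beta^{(i)})=0$ is multidimensionally consistent.
\end{theorem}

Each identity (\ref{R}) is a system of four linear equations for $\mu_n$,
$\mu_nv^{ij}_{n+1}$, $\mu'_n$, $\mu'_nv^{ij}_n$. It is a part of the theorem that
both systems give the same value of $v^{ij}_1$. The simplest degeneration occurs
when $\alpha,\beta$ tend to zero with a fixed ratio. Then $Q$ becomes M\"obius
covariant, with
\[
 P^\pm=(x-X)(y-Y)\pm d(x-y)(X-Y),\quad r_\pm=1\pm d.
\]

The polynomial (\ref{P}) is invariant under $(a,b)\to(-a,-b)$ and under
$(x,X)\leftrightarrow(y,Y)$. Hence the change $v\leftrightarrow w$,
$\beta\to-\beta$ interchanges $p^+_n$ with $p^-_n$ and $r_+$ with $r_-$, and
\begin{equation}\label{sym}
 Q(w,v;-\beta)=Q(v,w;\beta).
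\end{equation}

We start with the linear problem. Identify a polynomial $\phi=\phi'y+\phi''$
with the column $(\phi',\phi'')^\top$. The linear operator which takes $y-Y$ to
$P^\pm(x,y;X,Y)$ has the matrix
\[
 M^\pm(x,X)=\begin{pmatrix}
  x-r_\pm X & \pm(k^2ABr_\pm xX-d)\\
  \pm(dxX-ABr_\pm) & r_\pm x-X
 \end{pmatrix}.
\]
We write $M^\pm_{ab}=M^\pm(v_a,v_b)$.

\begin{statement}\label{st:M}
The following identities hold:
\begin{gather}
\label{det} \det M^\pm(x,X)=r_\pm h(x,X),\\
\label{I} \Delta(M^+_{21}M^-_{30}+M^-_{23}M^+_{10})=G_1I,\\
\label{II} r_+M^-_{23}M^-_{12}=r_-M^+_{21}M^+_{32}.
\end{gather}
\end{statement}
\begin{proof}
The addition theorem for $\sn$ gives
\[
 \Delta r_+r_-=1-d^2,\quad \Delta(r_++r_-)=2A'.
\]
The determinant equals $r_\pm(x^2+X^2-A^2-k^2A^2x^2X^2)-(1-d^2+\Delta
r_\pm^2)xX$, and $1-d^2+\Delta r_\pm^2=2A'r_\pm$. This is (\ref{det}).

In the sum $M^+_{21}M^-_{30}+M^-_{23}M^+_{10}$, the terms of the off-diagonal
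entries cancel in pairs. The upper diagonal entry is
\[
 (c_1v_2+c_2v_0)(v_1+v_3)
  -(r_++r_-)\bigl(v_0v_2+v_1v_3+A^2+k^2A^2v_0v_1v_2v_3\bigr),
\]
where $c_1=1+k^2A^2B^2r_+r_-$ and $c_2=d^2+r_+r_-$. The lower one differs by the
interchange of $c_1$ and $c_2$. Since $c_1=c_2=\Delta_0/\Delta$, we obtain
(\ref{I}). Finally,
\[
 M^+_{21}M^+_{32}=r_+\begin{pmatrix}
  \Delta v_2(r_+v_1+r_-v_3)+c & (v_1-v_3)(d-k^2ABv_2^2)\\
  (v_1-v_3)(AB-dv_2^2) & \Delta v_2(r_-v_1+r_+v_3)+c
 \end{pmatrix}
\]
with $c=A^2(1+k^2v_1v_2^2v_3)-v_2^2-v_1v_3$. The change $\alpha\to-\alpha$,
$v_1\leftrightarrow v_3$ preserves the last matrix, replaces the factor $r_+$ by
$r_-$ and turns the left hand side into $M^-_{23}M^-_{12}$. This proves
(\ref{II}).
\end{proof}

Consider the spectral problem
\begin{equation}\label{L}
 \Delta M^+(v_n,v_{n-1})\phi_{n+1}-M^-(v_n,v_{n+1})\phi_{n-1}=g_n\phi_n,
\end{equation}
with the spectral parameter $\beta$. The sequence $g_n$ is called {\em
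admissible} if
\begin{equation}\label{adm}
 g_ng_{n+1}=-G_n.
\end{equation}
This condition does not contain $\beta$. For $\phi_n=\rho_n(y-w_n)$, equation
(\ref{L}) is equivalent to its value at $y=w_n$ together with its coefficient of
$y$:
\begin{equation}\label{rho}
 \Delta\rho_{n+1}p^+_n=\rho_{n-1}p^-_n,\quad
 g_n\rho_n=\Delta\rho_{n+1}\partial_{w_n}p^+_n-\rho_{n-1}\partial_{w_n}p^-_n.
\end{equation}
So, for any sequences $v,w$ with $p^\pm_n\ne0$, there exist $\rho_n\ne0$ and
$g_n$ satisfying (\ref{L}). The only freedom is to rescale the even and the odd
$\rho_n$ separately, which multiplies $g_n$ by $c^{(-1)^n}$. If $g_n\ne0$ then
\begin{equation}\label{weights}
 (\rho_{n-1}:\rho_n:\rho_{n+1})=(\Delta p^+_n:\Delta W_n/g_n:p^-_n).
\end{equation}

\begin{statement}\label{st:L}
Let $\phi_0,\dots,\phi_3$ satisfy (\ref{L}) at $n=1,2$ with arbitrary $g_1,g_2$.
Then
\begin{equation}\label{chi}
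 M^+_{21}\chi=(g_1g_2+G_1)\phi_2,\quad
 \chi:=\Delta g_1\phi_3+\Delta M^-_{30}\phi_2+\frac{r_-}{r_+}M^+_{32}\phi_0.
\end{equation}
If $\phi_n=\rho_n(y-w_n)$ with $\rho_n\ne0$, then
\begin{equation}\label{key}
 \Delta\,h(v_1,v_2)\,Q(v,w;\beta)=-(g_1g_2+G_1)\,p^-_1p^+_2.
\end{equation}
\end{statement}
\begin{proof}
Multiply equation (\ref{L}) at $n=2$ by $g_1$ and eliminate $g_1\phi_1$:
\[
 \Delta g_1M^+_{21}\phi_3
  =M^-_{23}(\Delta M^+_{10}\phi_2-M^-_{12}\phi_0)+g_1g_2\phi_2.
\]
By (\ref{I}) and (\ref{II}), this is (\ref{chi}). Now we compute $\chi(w_3)$ in
two ways. From the definition,
\[
 \chi(w_3)=\Delta\rho_2P^-(v_3,w_3;v_0,w_2)
  +\frac{r_-}{r_+}\rho_0P^+(v_3,w_3;v_2,w_0),
\]
and the relation $\Delta\rho_2p^+_1=\rho_0p^-_1$ gives
$r_+p^+_1\chi(w_3)=\rho_0Q$. On the other hand, $\phi(w)=\det(y-w,\phi)$ for any
$\phi$, so (\ref{det}) and (\ref{chi}) give
\[
 r_+h(v_1,v_2)\chi(w_3)=\det\bigl(M^+_{21}(y-w_3),M^+_{21}\chi\bigr)
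  =-(g_1g_2+G_1)\rho_2p^+_2.
\]
Multiplication by $\Delta p^+_1/\rho_0$ yields (\ref{key}).
\end{proof}

Thus, for generic $v$ and $p^\pm_n\neq0$, equation $Q=0$ is equivalent to the
admissibility of $g$. Equations (\ref{rho}) imply $g_1g_2=\Delta
W_1W_2/(p^-_1p^+_2)$, so (\ref{key}) also gives the polynomial identity
\begin{equation}\label{WW}
 -h(v_1,v_2)Q=W_1W_2+\Delta^{-1}G_1p^-_1p^+_2.
\end{equation}

To study $Q$, we use the operation $\delta_{x,y}F=F_xF_y-FF_{xy}$, where the
subscripts denote derivatives. On multi-affine polynomials it is covariant under
M\"obius changes of the variables \cite{ABS03}.

\begin{statement}\label{st:irr}
The polynomial $Q$ is irreducible, has degree exactly one in each of its eight
variables, and
\begin{equation}\label{dQ}
 \delta_{w_0,w_3}Q=\Delta^{-1}r_+r_-\,G_1\,p^+_1p^-_2.
\end{equation}
The $j$-invariant of the curve $Y^2=(1-X^2)(1-k^2X^2)$ is an invariant of the
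equation $Q=0$ under independent M\"obius changes of the variables.
\end{statement}
\begin{proof}
By (\ref{det}), $\delta_{y,Y}P^\pm=-r_\pm h(x,X)$. Therefore
\begin{align*}
 W_1\partial_{w_0}p^-_1-p^-_1\partial_{w_0}W_1&=r_-h(v_1,v_2)p^+_1,\\
 W_2\partial_{w_3}p^+_2-p^+_2\partial_{w_3}W_2&=-r_+h(v_1,v_2)p^-_2.
\end{align*}
In (\ref{WW}), the variable $w_0$ enters only $W_1,p^-_1$, and $w_3$ enters only
$W_2,p^+_2$. So $\delta_{w_0,w_3}$ of the right hand side is the product of these
two expressions and $-G_1/\Delta$. This proves (\ref{dQ}).

Suppose that a multi-affine polynomial $F=F'F''$ has $\delta_{x,y}F\ne0$. The
factors depend on disjoint sets of variables, so $x$ and $y$ belong to the same
factor, say $F'$, and $(F'')^2$ divides $\delta_{x,y}F$. Hence $F$ is irreducible
if $\delta_{x,y}F$ is nonzero and square-free. The polynomial $h$ is square-free,
because it is symmetric and its discriminant in $X$ is
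$4A^2(1-x^2)(1-k^2x^2)$. So $P^\pm$ are irreducible. The factors $p^+_1$, $p^-_2$
in (\ref{dQ}) are distinct and do not divide the nonzero multi-affine polynomial
$G_1$. Thus (\ref{dQ}) is square-free and $Q$ is irreducible. It depends on all
variables, since (\ref{dQ}) depends on the remaining six.

Finally, $p^+_1$ is the only irreducible factor of (\ref{dQ}) containing both
$v_0$ and $w_1$. The discriminant of $\delta_{w_1,w_2}p^+_1$ in $v_0$ is a
nonzero multiple of $(1-v_1^2)(1-k^2v_1^2)$, and each step of this construction
is M\"obius covariant.
\end{proof}

\begin{remark}
For the two equations of \cite{AP14} at $m=3$, the polynomial
$\delta_{w_0,w_3}Q$ is proportional to $v_0^2v_1v_2(v_1-w_1)(v_2-w_2)$ and to
$v_0v_1v_2v_3w_1w_2$, respectively. So neither of them is M\"obius equivalent to
(\ref{main}).
\end{remark}

From now on, sequences are defined on a finite interval of at least four sites.
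By Statement \ref{st:irr}, any seven of the eight variables are algebraically
independent on the hypersurface $Q=0$. Hence the generic solution is parametrized
birationally by all $v_n$ and three consecutive $w_n$, and also by all $w_n$ and
three consecutive $v_n$. We call a solution {\em nondegenerate} if
$v_n,w_n\ne\pm1,\pm1/k$ and all the quantities
\begin{equation}\label{nondeg}
 h(v_n,v_{n+1}),\quad h(w_n,w_{n+1}),\quad h_\beta(v_n,w_n),\quad p^\pm_n,\quad
 G_n,\quad G_n|_{v=w}
\end{equation}
are nonzero. The generic solution is nondegenerate.

Let us pass to theta functions. For an affine polynomial $\phi$, put
$\hat\phi(z)=\Theta(z)\phi(\sn z)$, and let $\theta(z;v)=\Theta(z)(\sn z-v)$. The
functions $\hat\phi(z+c)$ form the two-dimensional space $\TT_c$ of all entire
functions with
\[
 F(z+4K)=F(z),\quad F(z+2\ii K')=Ce^{-\ii\pi(z+c)/K}F(z),
\]
where $C$ is a fixed constant. For $v\ne\pm1,\pm1/k$, the function $\theta(z;v)$
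has two simple zeros modulo the periods. We will use two standard facts.

(T1) If a sum of products from the spaces $\TT_c\TT_{c'}$, with fixed $c+c'$,
vanishes at the zeros of $\theta(z+c'';v)$, then its quotient by this function
lies in $\TT_{c+c'-c''}$.

(T2) An entire $4K$-periodic function with the multiplier $e^{-\ii\pi c/K}$ under
the shift by $2\ii K'$ vanishes if $c$ is regular, as its Fourier series shows.
Hence, for regular $c-c'$, an element of $\TT_c$ is determined by its values at
the two zeros of $\theta(z+c';v)$, and these values can be arbitrary.

The link with $Q_4$ is the following addition theorem, familiar from the
eight-vertex model \cite{Bax}. For regular $b$ and finite $\sn a$, $\sn(a+b)$,
\begin{equation}\label{add}
\begin{gathered}[b]
 \theta(z-a;X)\,\theta(z+a+b;Y)
  =N_{a,b}\,\Theta(z)\Theta(z+b)\,P_{a,b}(\sn z,\sn(z+b);X,Y),\\
 N_{a,b}=\frac{\Theta(a)\Theta(a+b)}{\Theta(0)\Theta(b)}.
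\end{gathered}
\end{equation}
Indeed, both sides are theta functions of order four with the same multipliers.
They agree at $z=0,2K,-b$; for instance, $P_{a,b}(0,\sn b;X,Y)=(X+\sn
a)(Y-\sn(a+b))$. Since $\sn(z+\ii K')=1/(k\sn z)$ and $\Theta(z+\ii K')$ is
proportional to $e^{-\ii\pi z/(2K)}\Theta(z)\sn z$, the shift by $\ii K'$ turns
(\ref{add}) into the same relation for $1/(kX)$, $1/(kY)$. So the two sides agree
at six points and coincide. The coefficient of $XY$ gives, as $b\to0$, Jacobi's
formula
\begin{equation}\label{Jac}
 \Theta(0)^2\Theta(\beta+\alpha)\Theta(\beta-\alpha)
  =\Theta(\alpha)^2\Theta(\beta)^2\Delta.
\end{equation}

A sequence $\tau_n=c_n\theta(z+n\alpha+e;v_n)$, with constants $e$ and
$c_n\ne0$, will be called a {\em chain} with the {\em roots} $v_n$. Given a
potential $\eta_n\in\TT_{n\alpha+e}$, consider the following problem for
$\sigma_n\in\TT_{n\alpha+e+\beta}$:
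\begin{equation}\label{B}
 \sigma_{n+1}\tau_{n-1}-\sigma_{n-1}\tau_{n+1}=\eta_n\sigma_n
 \quad\text{at the zeros of }\tau_n.
\end{equation}
This is (\ref{L}) in another notation. Namely, put
$\nu=\Theta(\alpha)^2/\Theta(0)^2$, $\varkappa=N_{-\alpha,\beta}/\nu$ and define
$\phi_n,g_n$ by
\begin{equation}\label{dict}
\begin{gathered}[b]
 \sigma_n=c_n\varkappa^n\hat\phi_n(z+n\alpha+e+\beta),\\
 \eta_n\equiv\nu\frac{c_{n+1}c_{n-1}}{c_n}g_n\Theta(z+n\alpha+e)\pmod{\tau_n}.
\end{gathered}
\end{equation}
By (\ref{Jac}), $\varkappa N_{\alpha,\beta}=\nu\Delta$. Applying (\ref{add}) with
$a=\pm\alpha$, $b=\beta$ to the left hand side of (\ref{B}) and using (T2), we
see that (\ref{B}) is equivalent to (\ref{L}). The potential $\eta$ is called
admissible if $g$ is admissible. The relation between $\eta$ and $g$ does not
depend on $\beta$.

The next statement gives the Darboux transformation for this problem.

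\begin{statement}\label{st:D}
Let $(v,w)$ be a nondegenerate solution of $Q(v,w;\beta)=0$, let $\tau$ be a
chain with the roots $v_n$, and let $\eta$ be an admissible potential.

{\rm(a)} Problem (\ref{B}) has a solution $\sigma$ which is a chain with the
roots $w_n$. It is unique up to a constant factor, and there is an admissible
potential $\zeta$ for the chain $\sigma$ such that
\begin{equation}\label{zeta}
 \sigma_{n+1}\tau_{n-1}-\sigma_{n-1}\tau_{n+1}=\eta_n\sigma_n-\zeta_n\tau_n.
\end{equation}

{\rm(b)} Let $\sigma'$ be any solution of (\ref{B}) with a parameter $\beta'$
such that $\beta\pm\beta'$ are regular. Then the equations
\begin{equation}\label{Miwa}
 \tilde\sigma_{n+1}\tau_n-\tilde\sigma_n\tau_{n+1}
  =\sigma_{n+1}\sigma'_n-\sigma_n\sigma'_{n+1}
\end{equation}
have a unique solution $\tilde\sigma_n\in\TT_{n\alpha+e+\beta+\beta'}$. It solves
problem (\ref{B}) for the chain $\sigma$, the potential $\zeta$ and the parameter
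$\beta'$. If $\tilde\sigma_n=\tilde\sigma_{n+1}=0$ for some $n$, then
$\sigma'_n=\sigma'_{n+1}=0$.
\end{statement}
\begin{proof}
(a) Solve equations (\ref{rho}). The resulting $g$ is admissible, by
(\ref{key}). Since $G_n\ne0$, any two admissible sequences differ by a factor
$c^{(-1)^n}$. So a unique rescaling of the odd $\rho_n$ makes $g$ equal to the
prescribed sequence. This gives $\sigma$, and (T1) gives (\ref{zeta}) with some
$\zeta_n\in\TT_{n\alpha+e+\beta}$.

At the zeros of $\sigma_n$, equation (\ref{zeta}) says that $\tau$ solves problem
(\ref{B}) for the chain $\sigma$, the potential $\zeta$ and the parameter
$-\beta$. By (\ref{sym}), $Q(w,v;-\beta)=0$. Applying (\ref{key}) to this
reversed pair, we find that $\zeta$ is admissible.

(b) Denote the right hand side of (\ref{Miwa}) by $F_n$. The functions $\tau_n$
and $\tau_{n+1}$ have no common zeros. For a single $n$, equation (\ref{Miwa})
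therefore has a unique solution: by (T2), $\tilde\sigma_n$ is determined by its
values $-F_n/\tau_{n+1}$ at the zeros of $\tau_n$, and then (T1) gives
$\tilde\sigma_{n+1}$. The preceding equation prescribes the values
$F_{n-1}/\tau_{n-1}$ for $\tilde\sigma_n$ at the same points. The two
prescriptions agree, because
\begin{align*}
 F_n\tau_{n-1}+F_{n-1}\tau_{n+1}
  ={}&\sigma'_n(\sigma_{n+1}\tau_{n-1}-\sigma_{n-1}\tau_{n+1})\\
  &-\sigma_n(\sigma'_{n+1}\tau_{n-1}-\sigma'_{n-1}\tau_{n+1})
\end{align*}
vanishes at the zeros of $\tau_n$, by (\ref{B}).

At the zeros of $\sigma_n$ we have $F_n\sigma_{n-1}+F_{n-1}\sigma_{n+1}=0$.
Substituting the left hand sides of (\ref{Miwa}) and using (\ref{zeta}), we get
at these points
\[
 \tau_n(\tilde\sigma_{n+1}\sigma_{n-1}-\tilde\sigma_{n-1}\sigma_{n+1})
  =\tilde\sigma_n(\tau_{n+1}\sigma_{n-1}-\tau_{n-1}\sigma_{n+1})
  =\tau_n\zeta_n\tilde\sigma_n.
\]
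Here $\tau_n\ne0$, since $h_\beta(v_n,w_n)\ne0$. So $\tilde\sigma$ solves the
required problem.

If $\tilde\sigma_n=\tilde\sigma_{n+1}=0$, then
$\sigma'_n/\sigma_n=\sigma'_{n+1}/\sigma_{n+1}$. This function is entire, because
$\sigma_n$ and $\sigma_{n+1}$ have no common zeros. It vanishes by (T2), since
$\beta'-\beta$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cons}]
Take generic $v_0,\dots,v_3$ and generic $V^i,V^j,V^l$, and find $v^i_3$,
$v^j_3$, $v^l_3$ from the 3-quad-equations. Choose a chain $\tau$ with the roots
$v_n$ and an admissible potential. Statement \ref{st:D} gives the solutions
$\tau^i,\tau^j,\tau^l$ with the roots $v^i_n,v^j_n,v^l_n$. Let $\tau^{ij}$ be the
solution of (\ref{Miwa}) with $\sigma=\tau^i$, $\sigma'=\tau^j$. By uniqueness,
$\tau^{ji}=-\tau^{ij}$.

We first show that $\tau^{ij}$ is a chain with generic roots. The solutions of
(\ref{L}) with the parameter $\beta^{(j)}$ form a four-dimensional space, because
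$\phi_0,\phi_1$ are arbitrary and $M^+$ is invertible. Statement \ref{st:D}(a)
assigns a point of its projectivization to generic $V^j$, and $V^j$ is recovered
from this point as the triple of roots. Both spaces have dimension three, so this
correspondence is birational. The same is true for the chain $\tau^i$ in place of
$\tau$. The mapping $\tau^j\mapsto\tau^{ij}$ between the two solution spaces is
linear and injective, hence it is an isomorphism. Therefore $\tau^{ij}$ is a
chain for generic $V^j$. Denote its roots by $v^{ij}_n$. For fixed generic $v$
and $V^i$, the mapping $V^j\mapsto V^{ij}$ is birational. In particular,
$v^i_0,\dots,v^i_3,V^{ij},V^{il}$ are algebraically independent, and so all
substitutions in Definition \ref{def} make sense.

Next, we identify (\ref{Miwa}) with (\ref{R}). Equation (\ref{Miwa}) is preserved
if all functions at the site $n$ are divided by $c_n$, so we may take $c_n=1$.
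Rescaling the odd terms of both $\tau^i$ and $\tau^j$ by one constant only
rescales $\tau^{ij}$, so we may take $g_1=1$. Then, by (\ref{weights}), the
$\rho$'s are those in the theorem, up to a constant factor. Apply (\ref{add}),
with $b=\gamma$ and the argument $z'=z+n\alpha+e$, to all four products in
(\ref{Miwa}). By (\ref{Jac}),
\[
 \varkappa^{(i)}N_{-\beta^{(j)},\gamma}
  =\frac{\Theta(\alpha)\Theta(\beta^{(i)})\Theta(\beta^{(j)})}
        {\Theta(0)^2\Theta(\gamma)}\,\Delta^{(i)},
\]
where the fraction is symmetric in $i,j$. We obtain (\ref{R}) with $x=\sn z'$,
$y=\sn(z'+\gamma)$. The functions $1,x,y,xy$ are linearly independent by (T2), so
(\ref{R}) is equivalent to (\ref{Miwa}). Thus (\ref{R}) defines a rational
mapping $R^{(ij)}$. The argument applies to any chain, any admissible potential
and any three consecutive sites: the roots of $\tau^{ij}$ are always given by
$R^{(ij)}$.

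Let us verify (i). We have shown that
\[
 R^{(ij)}(V^i,V^j,V)=(v^{ij}_2,v^{ij}_1,v^{ij}_0),\quad
 R^{(ij)}(V^i_1,V^j_1,V_1)=(v^{ij}_3,v^{ij}_2,v^{ij}_1).
\]
By Statement \ref{st:D}, $\tau^{ij}$ solves a problem (\ref{B}) with an
admissible potential for the chain $\tau^i$, and also for the chain $\tau^j$.
Hence (\ref{key}) gives
\[
 Q(v^i,v^{ij};\beta^{(j)})=0,\quad Q(v^j,v^{ij};\beta^{(i)})=0.
\]
These equalities together are condition (i).

To verify (ii), note that $\tau^{ij}$ and $\tau^{il}$ solve problem (\ref{B}) for
the chain $\tau^i$ with the same admissible potential. So
$R^{(jl)}(V^{ij},V^{il},V^i)$ consists of the roots of the chain $\omega$ defined
by
\begin{equation}\label{omega}
 \omega_{n+1}\tau^i_n-\omega_n\tau^i_{n+1}
  =\tau^{ij}_{n+1}\tau^{il}_n-\tau^{ij}_n\tau^{il}_{n+1}.
\end{equation}
We claim that
\begin{equation}\label{Pf}
 \tau\omega=\tau^i\tau^{jl}+\tau^j\tau^{li}+\tau^l\tau^{ij}.
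\end{equation}
Put $\psi^i=\tau^i/\tau$ and $\psi^{ij}=\tau^{ij}/\tau$, so that (\ref{Miwa})
reads $\psi^{ij}_1-\psi^{ij}=\psi^i_1\psi^j-\psi^i\psi^j_1$. Let
$S=\psi^i\psi^{jl}+\psi^j\psi^{li}+\psi^l\psi^{ij}$. Then
$S_1=\psi^i_1\psi^{jl}+\psi^j_1\psi^{li}+\psi^l_1\psi^{ij}$, because the
remaining terms form a determinant with two equal rows. Hence
\[
 S_1\psi^i-S\psi^i_1
  =(\psi^{ij}_1-\psi^{ij})\psi^{il}-(\psi^{il}_1-\psi^{il})\psi^{ij}
  =\psi^{ij}_1\psi^{il}-\psi^{ij}\psi^{il}_1.
\]
Thus $\tau S$ also satisfies (\ref{omega}), and $(\omega_n-\tau_nS_n)/\tau^i_n$
does not depend on $n$. Its poles are common zeros of $\tau_0\tau^i_0$ and
$\tau_1\tau^i_1$, and there are none for generic data. Since
$\beta^{(j)}+\beta^{(l)}$ is regular, this function vanishes by (T2), which
proves (\ref{Pf}). The right hand side of (\ref{Pf}) is skew-symmetric in
$i,j,l$, so the roots of $\omega$ are symmetric. This is condition (ii).
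\end{proof}

\begin{remark}
The auxiliary function $g$ can be removed from the spectral problem. For
admissible $g$, the vector $\Phi=(\phi_{-1},g\phi)^\top$ satisfies
$g\Phi_1=U\Phi$ with the $4\times4$ matrix
\[
 U=\begin{pmatrix}0&I\\ JM^-(v,v_1)&J\end{pmatrix},\quad
 J=-\frac{G_0}{\Delta}M^+(v,v_{-1})^{-1}.
\]
It depends only on $v_{-1},\dots,v_2$ and on the point $\beta$ of the elliptic
curve.
\end{remark}

\section{B\"acklund transformation for an elliptic lattice of third order}
\label{s:lat}

In this section $2\alpha$ is regular, that is, $A'\Delta_0\ne0$. Let
\[
 H(x,Y;v)=xY+v^2-A'v(x+Y)-A^2(1+k^2v^2xY)
\]
be the polar form of $h$.

\begin{theorem}\label{th:lat}
Equation (\ref{main}) is consistent with the lattice equation $\partial_tv=f[v]$,
where
\begin{equation}\label{lat}
 f[v]=\frac{H(v_3,v_{-1};v)}{v_3-v_{-1}}
  +\frac{G(v_1,v,v_{-1},v_{-2})\,G(v_3,v,v_{-3},v_2)}
        {2A'\Delta_0(v_3-v_{-1})(v_2-v_{-2})(v_1-v_{-3})}.
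\end{equation}
That is, the derivative of $Q(v,w;\beta)$ by virtue of $\partial_tv=f[v]$,
$\partial_tw=f[w]$ vanishes on the solutions of (\ref{main}).
\end{theorem}

The lattice does not contain $\beta$, so it has a one-parameter family of
B\"acklund transformations, and Theorem \ref{th:cons} gives their permutability.
Its order is exactly three: the poles at $v_{-3}=v_1$ and $v_3=v_{-1}$ do not
cancel, since both residues have a pole at $v_2=v_{-2}$.

\begin{proof}
We obtain the lattice from a second B\"acklund transformation, with the parameter
$\beta'=\alpha+\eps$. For this parameter, $r_+=2A'/\Delta_0+O(\eps)$,
$r_-=\eps/A+O(\eps^2)$ and
\begin{align*}
 P^+&=G(x,y,Y,X)/\Delta_0+O(\eps),\\
 P^-&=(x-Y)(y-X)\\
  &\quad+\frac{\eps}{A}\bigl(A'(xX+yY)-xY-yX+A^2+k^2A^2xyXY\bigr)+O(\eps^2).
\end{align*}
At $y=X=v$, the expression in the last brackets is $-H(x,Y;v)$. Suppose that
$Q(v,v';\beta')=0$ and $v'_n=v_{n-3}+\eps\xi_{n-3}+O(\eps^2)$. The coefficient of
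$\eps$ in (\ref{Q}) gives
\begin{multline*}
 \frac{2A'}{\Delta_0}(v_1-v_{-3})(v_{-2}-v_2)
  \Bigl((v_3-v_{-1})\xi-\frac{H(v_3,v_{-1};v)}{A}\Bigr)\\
 +\frac{G(v_1,v,v_{-1},v_{-2})\,G(v_3,v,v_{-3},v_2)}{A\Delta_0^2}=0,
\end{multline*}
that is, $\xi=f[v]/A$.

Statements \ref{st:M}, \ref{st:L} and the equivalence of (\ref{L}) and (\ref{B})
remain valid at $\eps=0$, because their proofs do not use that $r_-\ne0$. At
$\eps=0$ we have $M^-(x,X)\phi=\phi(x)(y-X)$. For admissible $g$, equation
(\ref{chi}) gives $\chi=0$, which now reads
\begin{equation}\label{zero}
 g_{n-2}\phi_n=-\phi_{n-1}(v_n)\,(y-v_{n-3}).
\end{equation}
Consider the interval $0\le n\le9$ and generic $v$. By (\ref{zero}), any solution
at $\eps=0$ has the form $\phi_n=\rho_n(y-v_{n-3})$ for $n\ge3$, and these
$\rho_n$ are either all zero or all nonzero.

Take a generic solution $(v,w)$ of (\ref{main}) on this interval, and let
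$\tau,\eta,\sigma,\zeta$ be as in Statement \ref{st:D}. Solve (\ref{L}) with the
parameter $\beta'$ forward from initial data $\phi_0,\phi_1$ which do not depend
on $\eps$ and give $\phi_2(v_3)\ne0$ at $\eps=0$. Since $M^+$ is invertible at
$\eps=0$, the resulting solution $\sigma'$ is holomorphic in $\eps$. For $n\ge3$
it is a chain with the roots $v'_n=v_{n-3}+O(\eps)$.

The numbers $\beta\pm\alpha$ are regular, so the transform $\tilde\sigma$ from
Statement \ref{st:D}(b) is also holomorphic in $\eps$. At $\eps=0$ it does not
vanish identically for $n\ge3$, by the last claim of that statement. Applying
(\ref{zero}) to the chain $\sigma$, we find that $\tilde\sigma$ has the roots
$w'_n=w_{n-3}+O(\eps)$ for $n\ge3$. By (\ref{key}),
$Q(v,v';\beta')=Q(w,w';\beta')=0$. So for $n\ge6$
\begin{equation}\label{exp}
\begin{aligned}[b]
 v'_n&=v_{n-3}+\frac{\eps}{A}f[v]_{n-3}+O(\eps^2),\\
 w'_n&=w_{n-3}+\frac{\eps}{A}f[w]_{n-3}+O(\eps^2).
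\end{aligned}
\end{equation}

For small $\eps\ne0$, the pair $(v,v')$ is nondegenerate on $3\le n\le9$. Indeed,
at $\eps=0$ all the quantities (\ref{nondeg}) are nonzero polynomials in the
$v_n$; in particular,
\[
 p^-_n=(v_n-v_{n-4})(v_{n-3}-v_{n+1}),\quad
 p^+_n=G(v_n,v_{n-3},v_{n-2},v_{n-1})/\Delta_0.
\]
Hence Statement \ref{st:D} applies with $\sigma$ and $\sigma'$ interchanged, and
(\ref{key}) gives $Q(v',w';\beta)=0$. Substituting (\ref{exp}) into this equality
on the sites $6,\dots,9$ and taking the coefficient of $\eps$, we obtain the
claim.
\end{proof}

In the scheme of \cite{AP14}, the variable $v$ is a potential, defined up to a
one-parameter group of point transformations. The new lattice has no such group.

\begin{statement}\label{st:point}
The lattice (\ref{lat}) has no nonzero analytic symmetry of the form
$\partial_{t'}v=\xi(v)$.
\end{statement}
\begin{proof}
Let $D=\sum_s\xi(v_s)\partial_{v_s}$ and $D(f)=\xi'(v)f$. Differentiating in
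$v_{-3}$, we get $D(\log F)=\xi'(v)-\xi'(v_{-3})$, where
\[
 F=\frac{\partial f}{\partial v_{-3}}
  =\frac{G(v_1,v,v_{-1},v_{-2})\,G(v_3,v,v_1,v_2)}
        {2A'\Delta_0(v_3-v_{-1})(v_2-v_{-2})(v_1-v_{-3})^2}.
\]
It follows that $(v_{-3}-v_1)\xi'(v_{-3})-2\xi(v_{-3})$ is affine in $v_{-3}$,
whence $\xi'''=0$. So $\xi$ generates a group of M\"obius transformations. Since
$D(\log F)$ is a polynomial, this group preserves the zero set of each
irreducible factor of $F$. Up to the order of the arguments,
$G=\Delta_0P_{\alpha,\alpha}$. As in the proof of Statement \ref{st:irr}, this
polynomial is irreducible and determines the quartic $(1-v^2)(1-k^2v^2)$
covariantly. Thus the group fixes four distinct points, and $\xi=0$.
\end{proof}

\begin{remark}
The construction is specific to $m=3$: theta functions of order two give a linear
problem with a four-dimensional solution space. Whether analogs of $Q_4$ exist at
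$m=2$ or $m>3$ remains open. Also, Statements \ref{st:irr} and \ref{st:point}
concern point transformations only. We do not prove that (\ref{lat}) admits no
difference substitution into a previously known lattice.
\end{remark}

\end{document}
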